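\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Morse Inequalities and the Existence of Relative Equilibria \\ for Point Vortices of Mixed Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Morse theory is developed for the planar $n$-vortex problem with circulations of arbitrary signs. Assuming only that no set of two or more vortices has zero vortex angular momentum, we prove that $n\ge3$ vortices always admit a relative equilibrium. When the total circulation is nonzero, we obtain explicit Morse inequalities for each direction of rotation. In the nondegenerate case they force at least $(n-2)!$ relative equilibria of index $n-2$. We also show that, for every $n$, the inequalities are equalities on an open set of circulations.
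\end{abstract}

\section{Introduction}

A relative equilibrium of the planar $n$-vortex problem is a configuration that turns rigidly about a fixed point. Such solutions, also called vortex crystals~\cite{aref}, are critical points of the Hamiltonian $H$ on a level surface of the angular impulse $I$. If the circulations $\Gamma_i$ have a common sign, the level surface is an ellipsoid and $H\to+\infty$ at collisions. A minimum therefore exists, and Morse theory produces many further solutions~\cite{palmore}. Roberts~\cite{roberts} proved that the Morse index then counts pairs of real eigenvalues, and he proposed extending the theory to circulations of mixed sign.

With mixed signs, even existence is a problem. The level surface may be a hyperboloid, $H$ is typically unbounded in both directions, and it need not have a limit at a multiple collision. O'Neil~\cite{oneil} counted the fixed equilibria and the rigid translations for general $n$, but his bounds for rotating solutions concern collinear configurations, and there may be none of these (Remark~\ref{rem:collinear}). Much is known for four vortices~\cite{HM,HRS} and for a dominant vortex~\cite{BH}. Xue~\cite{xue} has recently proved generic finiteness, with an upper bound, for all $n$ and all signs. We know of no earlier theorem that provides a rotating solution for generic circulations of arbitrary signs and arbitrary $n$.

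In this paper we prove such a theorem and give the accompanying Morse inequalities. The hypothesis is that
$$
L_S=\sum_{i<j,\ i,j\in S}\Gamma_i\Gamma_j\ne0
$$
for every set $S$ of at least two vortices. Under it, a relative equilibrium exists for every $n\ge3$ (Theorem~\ref{thm:exist}). The inequalities (Theorem~\ref{thm:morse}) depend only on how many circulations exceed or equal the total circulation. In the generic case, if the total is positive and $k\ge1$ circulations exceed it, there are at least $k(n-2)!$ solutions turning counterclockwise and $(k-1)(n-2)!$ turning clockwise, counted with multiplicity. For $k=n-1$ both numbers are attained (Theorem~\ref{thm:sharp}).

The set on which $H$ is very negative depends on the signs of all the $L_S$, and we do not try to describe it. Instead we use cohomology with coefficients in a local system that has nontrivial monodromy around every collision. This makes the collisions invisible. What remains is the topology of the regions $I>0$ and $I<0$, which we compute by increasing the circulations until all are positive.

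Local systems of this kind are familiar from the theory of hyperplane arrangements~\cite{EV}, as is the use of an Euler characteristic to count critical points of a product of powers of linear forms~\cite{varchenko,OT}. The condition $L_S\ne0$ appears in the form of Shub's lemma given in~\cite{roberts}. It is also the usual compactness condition for vortex equilibria in bounded domains and on closed surfaces~\cite{BP,kuhl,ABF}.

Section~2 states the main results and proves a compactness lemma. Section~3 contains the topological computation. In Section~4 we prove the Morse inequalities and deduce instability. Section~5 shows that the inequalities are sharp.

\section{Relative Equilibria}

Let $z_1,\dots,z_n\in\C$ be the distinct positions of vortices with nonzero real circulations $\Gamma_1,\dots,\Gamma_n$. The Hamiltonian and the equations of motion are
$$
H=-\sum_{i<j}\Gamma_i\Gamma_j\ln|z_i-z_j|,\qquad
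\dot z_i=\ii\,\overline{F_i(z)},\qquad
F_i(z)=\sum_{j\ne i}\frac{\Gamma_j}{z_i-z_j}.
$$
For a nonempty set $S$ of vortices, put $\Gamma_S=\sum_{i\in S}\Gamma_i$, so that
\begin{equation}\label{eq:LS}
2L_S=\Gamma_S^2-\sum_{i\in S}\Gamma_i^2 .
\end{equation}
We write $\Gamma$ and $L$ when $S$ consists of all the vortices. A set $S$ is \emph{neutral} if $\Gamma_S=0$. The circulations are \emph{nonresonant} if $L_S\ne0$ whenever $|S|\ge2$.

\begin{define}
A configuration $z$ is a \emph{relative equilibrium} if, for some $c\in\C$ and some real $\omega\ne0$,
\begin{equation}\label{eq:RE}
F_i(z)=\omega\,\overline{(z_i-c)},\qquad i=1,\dots,n.
\end{equation}
It then rotates about $c$ with angular velocity $\omega$. Configurations related by a translation, rotation or dilation are identified.
\end{define}

\begin{theorem}\label{thm:exist}
Any $n\ge3$ vortices with nonresonant circulations admit a relative equilibrium.
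\end{theorem}

\subsection{Relative equilibria as critical points}\label{sec:crit}

Suppose that $\Gamma\ne0$ and $L\ne0$. Reversing all the circulations only reverses time, so we take $\Gamma>0$. Pairing terms gives
\begin{equation}\label{eq:sums}
\sum_i\Gamma_iF_i=0,\qquad \sum_i\Gamma_iz_iF_i=L .
\end{equation}
Hence the point $c$ in~\eqref{eq:RE} is the center of vorticity $\Gamma^{-1}\sum\Gamma_iz_i$, and
$$
\omega I=L,\qquad\text{where}\quad I(z)=\sum_i\Gamma_i|z_i-c|^2 .
$$

Let $\mathbf 1=(1,\dots,1)$. The projective space $\PP$ of $E=\C^n/\C\mathbf 1$ is the space of shapes and has complex dimension $n-2$. Let $Y\subset\PP$ be the set of shapes without collisions. Since $I$ is a Hermitian form on $E$, its sign is defined on $\PP$. Set
$$
\M_\pm=\{y\in Y:\pm I>0\},\qquad h=H+\frac L2\ln|I| .
$$
The function $h$ depends only on the shape. It is the function induced by $H$ on the level surfaces $I=\pm1$ modulo rotations and translations. Its critical points in $\M_\sigma$ are the relative equilibria with $\sgn\omega=\sigma\sgn L$. The \emph{index} and the \emph{nondegeneracy} of a relative equilibrium always refer to $h$.

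\begin{theorem}\label{thm:morse}
Let $n\ge3$, and let the circulations be nonresonant with $\Gamma>0$. Put $k=\#\{i:\Gamma_i>\Gamma\}$, $k^*=\#\{i:\Gamma_i\ge\Gamma\}$, and
$$
P_-(t)=k^*(n-2)!\,t^{n-2},\qquad
P_+(t)=\begin{cases}(n-2)!\,t^{n-2}&\text{if }k=0,\\ (k-1)(n-2)!\,t^{n-3}&\text{if }k\ge1.\end{cases}
$$
Fix a sign $\sigma$.
\begin{itemize}
\item[\bf(i)] If $P_\sigma\ne0$, then $\M_\sigma$ contains a relative equilibrium.
\item[\bf(ii)] If all relative equilibria in $\M_\sigma$ are nondegenerate, then they are finite in number, and the numbers $\gamma_j$ of those with index $j$ satisfy
\begin{equation}\label{eq:morse}
\sum_j\gamma_jt^j=P_\sigma(t)+(1+t)Q(t),
\end{equation}
where $Q$ is a polynomial with non-negative integer coefficients.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $n\ge3$ there is a nonempty open set of nonresonant circulations, with $\Gamma>0$ and $k=n-1$, for which all relative equilibria are nondegenerate and~\eqref{eq:morse} holds with $Q=0$ for both signs. These circulations have exactly $(2n-3)(n-2)!$ relative equilibria.
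\end{theorem}

\begin{remark}
\begin{enumerate}
\item At least one of $P_+$ and $P_-$ is a positive multiple of $(n-2)!\,t^{n-2}$.
\item By~\eqref{eq:LS}, $k^*\ge1$ implies $L<0$. When $L<0$, the solutions in $\M_+$ turn against the total circulation. Such solutions therefore exist whenever $L<0$ and $k\ne1$.
\item For the circulations $(1,1,-1)$ we get $P_-=2t$ and $P_+=t$. These terms correspond to the two equilateral triangles and to the collinear solution with the negative vortex in the middle.
\end{enumerate}
\end{remark}

We will also need the Hessian. Let $z$ be a relative equilibrium with $c=0$, and define
$$
\langle u,v\rangle=\re\sum_i\Gamma_i\bar u_iv_i,\qquad
(Av)_i=\overline{\sum_{j\ne i}\Gamma_j\frac{v_i-v_j}{(z_i-z_j)^2}} .
$$
The operator $A$ is antilinear and symmetric for this form, with $A\mathbf 1=0$ and $Az=\omega z$. It thus preserves the orthogonal complement $W$ of $\C\mathbf 1+\C z$. The form is nondegenerate on $W$, because $\Gamma\neq 0$ and $I\ne0$. We identify $W$ with the tangent space of $\PP$ at $z$. The Hessian of $h$ is then $\langle v,(\omega+A)v\rangle$, and the linearized flow in the rotating frame is $\dot v=-\ii(\omega+A)v$.

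\subsection{Shub's lemma for arbitrary signs}

Besides collisions, we must rule out escape to infinity. Escape does occur when a set is nearly neutral, but only for one sign of its total circulation. The next lemma allows $\Gamma=0$.

\begin{lemma}\label{lem:compact}
Let circulation vectors $\Gamma^\nu$ converge to a nonresonant vector $\Gamma^\infty$. Let $z^\nu$ be relative equilibria for $\Gamma^\nu$, with $c=0$ and the same $\omega\in\{1,-1\}$. Suppose that $\omega\Gamma^\nu_S\le0$ for every set $S$ that is neutral for $\Gamma^\infty$. Then a subsequence of $z^\nu$ converges to a relative equilibrium for $\Gamma^\infty$.
\end{lemma}

\begin{proof}
We omit the superscript $\nu$. Pass to a subsequence along which each $z_i$ converges or tends to infinity, and each distance has a limit in $[0,\infty]$. Call the classes of the relation $|z_i-z_j|\to0$ \emph{clusters}.

For a cluster $S$, let $a_S$ be the position of one of its vortices. Put $\xi_i=z_i-a_S$ and $p_S=\sum_{i\in S}\Gamma_i\xi_i$, which tend to zero. Multiply~\eqref{eq:RE} by $\Gamma_i$, or by $\Gamma_i\xi_i$, and sum over $S$. This gives
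\begin{equation}\label{eq:cluster}
\Gamma_S\,\bar a_S=O(1),\qquad \omega\,\bar a_Sp_S=L_S+o(1).
\end{equation}
A bounded cluster therefore has $L_S\to0$, so it is a single vortex. An unbounded cluster is neutral for $\Gamma^\infty$.

Suppose that the union $T$ of the unbounded clusters is nonempty. Multiply~\eqref{eq:RE} by $\Gamma_iz_i$ and sum over $T$. For $i\in T$ and $j\notin T$ we have $z_i/(z_i-z_j)\to1$. Since every unbounded cluster has $\Gamma_S\to0$,
$$
\omega\sum_{i\in T}\Gamma_i|z_i|^2=L_T+o(1)=\sum_{S\subset T}L_S+o(1),
$$
where $S$ runs over clusters. By~\eqref{eq:cluster}, the left side is $\sum_S(\omega\Gamma_S|a_S|^2+2L_S)+o(1)$. Using~\eqref{eq:LS}, we find
$$
\sum_{S\subset T}\omega\Gamma_S|a_S|^2=\frac12\sum_{i\in T}\Gamma_i^2+o(1).
$$
The left side is non-positive by hypothesis, a contradiction.
\end{proof}

\section{The Topology of the Shape Spaces}

In this section $n\ge3$, $\Gamma>0$, and no set is neutral. Nonresonance is not used.

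\subsection{A compactification and a local system}

The space $\PP$ is stratified by partitions of the vortices into $b\ge2$ blocks, two vortices coinciding exactly when they are in the same block. The stratum of such a partition has complex dimension $b-2$. If a block $B$ is at the position $\zeta_B$, the gradient of $I$ with respect to $\zeta_B$ is $2\Gamma_B(\zeta_B-c)$. At most one block can be located at $c$. Hence:
\begin{equation}\label{eq:transverse}
\begin{minipage}{0.82\textwidth}
At a zero of $I$, the differential of $I$ along the stratum can vanish only if at least $b-1$ blocks are neutral.
\end{minipage}
\end{equation}

Let $\oY\to\PP$ be the minimal wonderful model of the collision arrangement~\cite{DP}, which is the moduli space $\overline M_{0,n+1}$. We use the following standard properties.
\begin{itemize}
\item $\oY$ is smooth and projective, and $\oY\setminus Y$ is a divisor with simple normal crossings. Its components $D_S$ are indexed by the sets with $2\le|S|\le n-1$.
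\item Each stratum of $\oY$ maps submersively onto a stratum of $\PP$.
\item Near a point lying on exactly $D_{S_1},\dots,D_{S_l}$, these components are cut out by holomorphic coordinates $u_1,\dots,u_l$. For a local holomorphic lift $z$ to $E\setminus\{0\}$,
\begin{equation}\label{eq:local}
z_i-z_j=e_{ij}\prod_{a:\ i,j\in S_a}u_a,
\end{equation}
where the $e_{ij}$ are holomorphic and nowhere zero.
\end{itemize}

Put $N=\binom n2$. The branches of $\prod_{i<j}(z_i-z_j)^{1/N}$ span a local system of complex lines on the collision-free part of $E$. Its monodromy along a full rotation is trivial, so it descends to a local system $\LL$ on $Y$. The monodromy of $\LL$ around $D_S$ is
$$
\theta_S=\exp\left(2\pi\ii\tbinom{|S|}{2}/N\right)\ne1 .
$$
From now on cohomology has coefficients in $\LL$, unless other coefficients are shown. The next two lemmas are well known (compare~\cite{EV}).

\begin{lemma}\label{lem:circle}
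Suppose that the circle acts on a manifold $U$, and that a rank one local system $\mathcal K$ has monodromy $\theta\ne1$ along every orbit. Then $H^*(U;\mathcal K)=0$.
\end{lemma}

\begin{proof}
Parallel transport along the orbits is a homotopy from the identity of $(U,\mathcal K)$ to multiplication by $\theta$. So $\theta$ acts as the identity on cohomology.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $X$ be an affine variety of dimension $d$ that is the complement of a simple normal crossing divisor in a smooth projective variety. If a rank one local system $\mathcal K$ on $X$ has nontrivial monodromy around each component of the divisor, then $H^j(X;\mathcal K)=0$ for $j\ne d$, and $\dim H^d(X;\mathcal K)=|\chi(X)|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:circle}, small punctured polydiscs about points of the divisor have no cohomology. Hence $H^*_c(X;\mathcal K)=H^*(X;\mathcal K)$. As $X$ is affine, the cohomology of $\mathcal K$ and of its dual vanishes above degree $d$. Poincar\'e duality gives the vanishing below degree $d$.
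\end{proof}

The Poincar\'e polynomial of $Y$ with constant coefficients is $(1+2t)\cdots(1+(n-1)t)$. Therefore
\begin{equation}\label{eq:HY}
H^j(Y)=0\quad(j\ne n-2),\qquad \dim H^{n-2}(Y)=(n-2)! .
\end{equation}

\subsection{The cohomology of $\M_\pm$}

We use two facts from stratified Morse theory, applied to the derived direct image of $\LL$ on $\PP$. See \cite[\S5.4 and \S8.4]{KS}, \cite[Part~II]{GM} and \cite[Chapter~5]{schurmann}. Let $\psi$ be a smooth function on $\PP$ and put $Y_a=Y\cap\{\psi<a\}$. Call a point \emph{critical} if $d\psi$ vanishes along its stratum.
\begin{itemize}
\item[\bf(M1)] Let $a<a'$ be noncritical values. If $\psi^{-1}[a,a']$ contains no critical point, then $H^*(Y_{a'},Y_a)=0$. If it contains exactly one, $y$, then
$$
H^*(Y_{a'},Y_a)\cong G^*(y):=\varinjlim_{U\ni y}H^*(U\cap Y,\,U\cap Y_{\psi(y)}).
$$
\item[\bf(M2)] Let $y$ be a point stratum, taken as the origin of an affine chart. Let $X$ be the complement in the chart of the collision hyperplanes through $y$, and extend $\LL$ to $X$ from a neighborhood of $y$ by homogeneity. Suppose that $d\psi(y)$ is a nonzero real multiple of $\re\lambda$, where $\lambda$ is complex linear and is not identically zero on any nonzero intersection of these hyperplanes. Then
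$$
G^*(y)\cong H^*(X,\,X\cap\{\lambda=1\}).
$$
\end{itemize}

\begin{prop}\label{prop:top}
The groups $H^j(\M_-)$ and $H^j(Y,\M_+)$ vanish for $j\ne n-2$. For $j=n-2$, each has dimension $k(n-2)!$.
\end{prop}

\begin{proof}
Consider the circulations $\Gamma_i(\tau)=\Gamma_i+\tau\alpha_i$, with all $\alpha_i>0$. For $\tau\ge0$ their total is positive. A set $S$ becomes neutral at a positive time $\tau_S$ exactly when $\Gamma_S<0$. We choose $\alpha$ generic, so that these times are distinct.

The corresponding angular impulse $I_\tau$ satisfies
$$
\partial_\tau I_\tau=\sum_i\alpha_i|z_i-c_\tau|^2>0,
$$
and it is positive definite for large $\tau$. Thus the equation $I_\psi(y)=0$ defines a smooth function $\psi(y)$ near the compact set $\{I_0\le0\}\subset\PP$. Extend it smoothly to $\PP$ by negative values. For $\tau\ge0$, the function $\psi-\tau$ has the sign of $-I_\tau$. Where both vanish, $d\psi$ is a negative multiple of $dI_\tau$. In particular,
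$$
\M_-=Y\cap\{-\psi<0\},\qquad \M_+=Y\cap\{\psi<0\}.
$$

At most one set is neutral at any time $\tau\ge0$. By~\eqref{eq:transverse}, every critical point with $\psi\ge0$ is a point stratum $y_S$, with blocks $S$ and $S^c$. At such a point $I_\tau$ is a positive multiple of $\Gamma_S(\tau)\Gamma_{S^c}(\tau)$. So these critical points are the $y_S$ with $\Gamma_S<0$, and $\psi(y_S)=\tau_S>0$. We compute $G^*(y_S)$ for both $\psi$ and $-\psi$. In the two cases below, all circulations are evaluated at $\tau_S$.

\medskip\noindent\emph{Case 1: $|S^c|\ge2$.}
The total circulation of $S^c$ is positive, so $S^c$ has a center of vorticity. Rotate $S^c$ about this center, keeping $S$ fixed. This circle action preserves $I_{\tau_S}$, descends to $\PP$, and fixes $y_S$. It preserves every collision hyperplane through $y_S$, because these involve pairs inside $S$ or inside $S^c$. Near $y_S$ its orbits have monodromy $\theta_{S^c}\ne1$. Lemma~\ref{lem:circle} applies to $U\cap Y$ and to $U\cap Y\cap\{\pm I_{\tau_S}>0\}$, for small invariant neighborhoods $U$. Hence $G^*(y_S)=0$.

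\medskip\noindent\emph{Case 2: $S^c$ is a single vortex.}
Place this vortex at $1$ and one vortex of $S$ at $0$. The positions $\xi_i$, $i\in S$, are then affine coordinates centered at $y_S$. Since $S$ is neutral,
$$
I_{\tau_S}=-2\re\lambda(\xi)+O(|\xi|^2),\qquad \lambda(\xi)=\sum_{i\in S}\Gamma_i\xi_i .
$$
The collision hyperplanes through $y_S$ form the braid arrangement on $S$. Its one-dimensional intersections correspond to splittings $S=T\sqcup T'$. On such a line $\lambda$ is nonzero, because $T$ is not neutral. So (M2) applies.

Rotation of $\xi$ has monodromy $\theta_S\ne1$, so $H^*(X)=0$. Thus $G^j(y_S)\cong H^{j-1}(X')$, where $X'=X\cap\{\lambda=1\}$.

The affine variety $X'$ has dimension $n-3$ and is a point if $n=3$. For $n\ge4$, it is obtained from the wonderful model for the $n-1$ vortices of $S$ by removing the divisors $D_T$ and the preimage of the hyperplane $\lambda=0$. That hyperplane is transverse to all strata, so the divisor removed has simple normal crossings. The monodromies are $\theta_T$ and $\theta_S^{-1}$, and Lemma~\ref{lem:affine} applies.

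Every intersection of the hyperplanes, except the origin, meets $\{\lambda=1\}$ in an affine space. Let $\mu$ be the M\"obius function of the lattice of partitions of $S$. By inclusion--exclusion,
$$
\chi(X')=\sum_{\pi\ne\hat1}\mu(\hat0,\pi)=-\mu(\hat0,\hat1)=(-1)^{n-1}(n-2)! .
$$
Hence $G^*(y_S)$ lies in degree $n-2$ and has dimension $(n-2)!$.

\medskip
Case 2 occurs once for each $i$ with $\Gamma-\Gamma_i<0$, that is, $k$ times. Apply (M1) to $-\psi$, from below its minimum up to $0$, and to $\psi$, from $0$ to above its maximum. All the relative groups lie in the same degree, so their dimensions add.
\end{proof}

\begin{cor}\label{cor:poincare}
For each sign $\sigma$, the polynomial $\sum_j\dim H^j(\M_\sigma)\,t^j$ equals $P_\sigma(t)+(1+t)Q(t)$, where $Q$ has non-negative integer coefficients.
\end{cor}

\begin{proof}
Here $k=k^*$, so the case $\sigma=-$ is Proposition~\ref{prop:top}. By~\eqref{eq:HY} and the sequence of the pair $(Y,\M_+)$, the cohomology of $\M_+$ lies in degrees $n-3$ and $n-2$, and
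$$
0\to H^{n-3}(\M_+)\to\C^{k(n-2)!}\to\C^{(n-2)!}\to H^{n-2}(\M_+)\to0
$$
is exact. For $k=0$ we obtain $P_+$. For $k\ge1$ we obtain $P_++(1+t)t^{n-3}\dim H^{n-2}(\M_+)$.
\end{proof}

\section{The Morse Inequalities}

\subsection{Circulations with no neutral set}\label{sec:noneutral}

Assume that the circulations are nonresonant, that $\Gamma>0$, and that no set is neutral. Fix $\sigma$, and work on $\M_\sigma$ with the function
$$
f=-(\sgn L)\,h .
$$
The sign is chosen so that $f\to+\infty$ at the points of $Y$ where $I=0$.

Let $Z\subset\oY$ be the zero set of $I$. Locally it is given by $\rho=0$, where $\rho$ is $I$ evaluated on a lift $z$. By~\eqref{eq:transverse}, $d\rho$ is nonzero along the stratum of $\oY$ through any point of $Z$. So near each point of $\oY$ there are smooth coordinates $(u_1,\dots,u_l,x)$, with $x$ real, in which $x_1=\rho$ if the point lies on $Z$. By~\eqref{eq:local},
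\begin{equation}\label{eq:flocal}
f=f_0+g,\qquad f_0=(\sgn L)\sum_{a=1}^lL_{S_a}\ln|u_a|-\frac{|L|}2\ln|x_1|,
\end{equation}
where $g$ is smooth on the whole chart. Charts about points not on $Z$ are chosen disjoint from $Z$, and for them the last term is omitted.

\begin{lemma}\label{lem:PS}
There is a complete Riemannian metric on $\M_\sigma$ for which $\|\nabla f\|$ is bounded away from zero outside a compact set.
\end{lemma}

\begin{proof}
In each chart take the metric $\sum_a|du_a|^2/|u_a|^2+|dx|^2$, adding $dx_1^2/x_1^2$ if the chart meets $Z$. Patch finitely many of these with a partition of unity on $\oY$. The boundary of $\M_\sigma$ is then at infinite distance, so the metric is complete.

Let $y$ be a boundary point. Choose a coordinate, $u_a$ or $x_1=\rho$, that vanishes at $y$, and let $\eta$ be the radial vector field in that coordinate. It is smooth and tangent to $Z$ and to every $D_S$, so its length is bounded near $y$. It also vanishes at $y$. By~\eqref{eq:flocal}, $df(\eta)$ tends to $\pm L_{S_a}$ or $-|L|/2$ at $y$, and these numbers are nonzero. The boundary is compact, so the lemma follows.
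\end{proof}

In particular, the critical set of $f$ is compact and the Palais--Smale condition holds. Put $N_C=\{y\in\M_\sigma:f(y)<-C\}$. For large $C$, the inclusions $N_{C'}\subset N_C$ with $C'>C$ are homotopy equivalences~\cite{palais}.

\begin{lemma}\label{lem:acyclic}
For large $C$, we have $H^*(N_C)=0$.
\end{lemma}

\begin{proof}
We first show that, for every $y\in\oY$,
\begin{equation}\label{eq:stalk}
\varinjlim_{U\ni y,\ C\to\infty}H^*(U\cap N_C)=0 .
\end{equation}
If $y\in Y$, then $f$ is bounded below near $y$, and $U\cap N_C$ is eventually empty.

Otherwise $l\ge1$. Let $U$ be a small product of discs in the $u_a$ and a ball in $x$. Since $g$ is bounded on $U$, we may replace $U\cap N_C$ in the limit by $U\cap\M_\sigma\cap\{f_0<-C\}$. This set is invariant under rotation of $u_1$, and the orbits have monodromy $\theta_{S_1}\ne1$. Lemma~\ref{lem:circle} gives~\eqref{eq:stalk}.

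Now let $\Omega_C$ be the complex of sheaves on $\oY$ whose sections over $U$ are the $\LL$-valued differential forms on $U\cap N_C$. The direct limit of the $\Omega_C$ is a bounded complex of modules over the smooth functions on $\oY$, hence of fine sheaves. It is exact by~\eqref{eq:stalk}, so its complex of global sections is exact. Since $\oY$ is compact, global sections commute with the direct limit. Thus $\varinjlim_C H^*(N_C)=0$. The maps in this system are eventually isomorphisms.
\end{proof}

Suppose that all critical points of $f$ are nondegenerate. By Lemma~\ref{lem:PS} and~\cite{palais}, $\M_\sigma$ is obtained up to homotopy from $N_C$ by attaching one $j$-cell for each critical point of $f$ of index $j$. The Morse inequalities therefore hold with coefficients in $\LL$. By Lemma~\ref{lem:acyclic}, $H^*(\M_\sigma,N_C)=H^*(\M_\sigma)$. Corollary~\ref{cor:poincare} now gives~\eqref{eq:morse} for the indices of $f$.

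If $L<0$, then $f=h$. If $L>0$, then $f=-h$, which replaces each index $j$ by $2n-4-j$. In that case $k=k^*=0$, so this replacement preserves $P_\sigma$ and the form of~\eqref{eq:morse}. Thus Theorem~\ref{thm:morse}(ii) holds when no set is neutral.

\begin{remark}
The argument is unchanged if $h$ is perturbed on a compact set. Outside a proper algebraic set of circulations, the complex solutions are isolated~\cite{xue}. Perturb $h$ by a small generic linear function near each relative equilibrium. The number of critical points produced there is at most its complex multiplicity. Hence, for generic circulations, $\M_\sigma$ contains at least $P_\sigma(1)$ relative equilibria counted with multiplicity, with no nondegeneracy assumption.
\end{remark}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
Normalize the relative equilibria in $\M_\sigma$ by $c=0$ and $\omega=\sigma\sgn L$. Suppose that they are all nondegenerate. Lemma~\ref{lem:compact}, with constant circulations, shows that there are finitely many.

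Replace each $\Gamma_i$ by $\Gamma_i-\omega\delta$. For small $\delta>0$ the new circulations are nonresonant, have no neutral set, and have the same signs of $\Gamma$ and $L$. Each formerly neutral set now has $\omega\Gamma_S<0$. By Lemma~\ref{lem:compact} and the implicit function theorem, the new relative equilibria in $\M_\sigma$ are exactly the continuations of the old ones. They are nondegenerate and have the same indices.

It remains to compare the polynomials. If $L>0$, no circulation reaches the total, before or after the perturbation. If $L<0$ and $\sigma=-$, then $\omega=1$ and every $\Gamma-\Gamma_i$ decreases, so the new value of $k$ is the old $k^*$. If $L<0$ and $\sigma=+$, these numbers increase and $k$ is unchanged. In each case Section~\ref{sec:noneutral} yields~\eqref{eq:morse}, which proves (ii).

If $\M_\sigma$ contains no relative equilibrium, then (ii) applies with all $\gamma_j=0$. Setting $t=1$ forces $P_\sigma=0$. This proves (i).
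\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
If $\Gamma\ne0$, we may assume $\Gamma>0$, and one of $P_\pm$ is nonzero.

Suppose $\Gamma=0$. Then $L<0$, and after reversing signs we may assume that at least two circulations are positive. For small $\delta>0$, the circulations $\Gamma_i+\delta$ are nonresonant and have positive total, $L<0$ and $k\ge2$. By Theorem~\ref{thm:morse}(i) they have a relative equilibrium in $\M_+$, which we scale so that $\omega=-1$. Lemma~\ref{lem:compact} provides a limit as $\delta\to0$.
\end{proof}

\subsection{Linear stability and the Morse index}

Let $n_+$ and $n_-$ be the numbers of positive and negative circulations. For positive circulations, the index equals the number of pairs of real eigenvalues~\cite{roberts}. For mixed signs, Hu, Portaluri and Xing~\cite{HPX} related the index of a spectrally stable solution to the signs of the circulations. The following consequence of Theorem~\ref{thm:morse} rests on the same anticommutation property as those results.

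\begin{cor}
Let $n\ge3$, let the circulations be nonresonant with $\Gamma>0$, and suppose that all relative equilibria are nondegenerate. Each relative equilibrium of index $n-2$ in $\M_\sigma$ has at least $|n_+-n_--1-\sigma|$ pairs of nonzero real eigenvalues, where $\sigma=\pm1$. In particular, at least $(n-2)!$ relative equilibria are unstable unless $n_+-n_-\in\{0,2\}$.
\end{cor}

\begin{proof}
Use the notation of Section~\ref{sec:crit}, and work on $W$. The linearization $B=-\ii(\omega+A)$ satisfies $B^2=A^2-\omega^2$. The spectrum of $A$ is symmetric about $0$, because $A$ anticommutes with $\ii$. So the number $R$ of real pairs of $B$ equals the number of real eigenvalues $\mu$ of $A$ with $\mu/\omega<-1$, counted with algebraic multiplicity.

For $0\le s\le1$, consider the form $\langle v,(\omega+sA)v\rangle$. It degenerates only at $s=-\omega/\mu$ for these $\mu$, and there its index changes by at most the multiplicity of $\mu$. At $s=0$ its index is $2q$, where $q$ is the number of negative squares of the Hermitian form $\omega\sum\Gamma_i|v_i|^2$ on $W$. Hence $R\ge|n-2-2q|$.

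The number $n-2-2q$ is the signature of that Hermitian form. The form $\sum\Gamma_i|v_i|^2$ has signature $n_+-n_-$ on $\C^n$, is positive on $\mathbf 1$, and has sign $\sigma$ on $z$. Its signature on $W$ is therefore $n_+-n_--1-\sigma$.
\end{proof}

\section{Sharpness of the Inequalities}

We prove Theorem~\ref{thm:sharp} by adding weak vortices to a dipole one at a time. To treat rotations and translations together, consider for $m$ vortices the system
\begin{equation}\label{eq:S}
F_i(z)=\omega\bar z_i+V,\qquad i=1,\dots,m,
\end{equation}
with complex unknowns $z$, $\omega$ and $V$. Put $p=\sum\Gamma_iz_i$. By~\eqref{eq:sums},
\begin{equation}\label{eq:Ssums}
\omega\bar p+\Gamma V=0,\qquad \omega\sum_i\Gamma_i|z_i|^2+Vp=L .
\end{equation}
Assume $L\ne0$. If $\omega\ne0$, a translation makes $V=0$, so $\omega$ is real and $z$ is a relative equilibrium. If $\omega=0$, then $Vp=L$ and $\Gamma=0$, and $z$ translates rigidly.

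Similarities act freely on the solutions, and we count orbits. Call a solution \emph{regular} if the real Jacobian of~\eqref{eq:S} is surjective. For a relative equilibrium with $\Gamma\ne0$, this says that $\omega+A$ is invertible on $W$, which is nondegeneracy.

Let $\phi(\zeta)=\sum_i\Gamma_i/(\zeta-z_i)$. A \emph{stagnation point} is a solution $\zeta$ of $\phi(\zeta)=\omega\bar\zeta+V$. It is a \emph{saddle} if $|\phi'(\zeta)|>|\omega|$.

We will take $\Gamma_1<0<\Gamma_2,\dots,\Gamma_m$ with $0\le\Gamma<\min_{i\ge2}\Gamma_i$ and $\Gamma\le|\Gamma_1|$. Such circulations have no proper neutral set. They are nonresonant by~\eqref{eq:LS}: for $|S|\ge2$, we have $L_S<0$ if $1\in S$ and $L_S>0$ otherwise.

\begin{lemma}\label{lem:induction}
For every $m\ge2$ there are circulations $\Gamma_1<0<\Gamma_2,\dots,\Gamma_m$ with $\Gamma=0$ for which all solutions of~\eqref{eq:S} are regular, all their stagnation points are saddles, and the solutions consist of
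\begin{itemize}
\item[\bf(i)] $(m-1)!$ translations, each with $m$ stagnation points;
\item[\bf(ii)] $(m-2)(m-2)!$ relative equilibria with $\omega<0$, each with $m-1$ stagnation points.
\end{itemize}
\end{lemma}

\begin{proof}
For $m=2$, take circulations $(-1,1)$ at the points $(0,1)$. Then $\omega=0$ and $V=-1$. This solution is regular, and its stagnation points are the simple roots of $\zeta^2-\zeta+1$.

Suppose the lemma holds for $m$ vortices, which we call \emph{old}. Add a vortex of circulation $\delta>0$ at a point $x$, and replace $\Gamma_1$ by $\Gamma_1-\delta$. Below, $\phi$ and $p$ refer to the old vortices only.

\medskip\noindent\emph{Step 1: limits as $\delta\to0$.}
Normalize a sequence of solutions by $z_1=0$ and $|\omega|+|V|^2=1$. Pass to a subsequence as in Lemma~\ref{lem:compact}, with $(\omega,V)\to(\omega_0,V_0)$.

If $\omega_0\ne0$, the first estimate in~\eqref{eq:cluster} shows that an unbounded cluster containing an old vortex is neutral in the limit. It would then contain all old vortices, including $z_1=0$, which is impossible. An unbounded cluster consisting of $x$ alone would violate the equation for $x$. So all vortices stay bounded.

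If $\omega_0=0$, multiply~\eqref{eq:S} by $\Gamma_i$ and sum over the set of bounded vortices. Since $V_0\ne0$, this set is neutral in the limit, so it contains all old vortices.

Summing~\eqref{eq:S} against $\Gamma_i\xi_i$, as in~\eqref{eq:cluster}, gives $L_S\to0$ for every bounded cluster. So no two old vortices collide. The equation for $x$ then prevents $x$ from approaching an old vortex. Hence the old vortices converge to an old solution. Either $x$ converges to one of its stagnation points, or $\omega_0=0$ and $x\to\infty$.

\medskip\noindent\emph{Step 2: $x$ converges.}
At $\delta=0$ the Jacobian is block triangular. The block for $x$ is $v\mapsto\phi'(x)v-\omega\bar v$, which is invertible at a saddle. So each old solution, together with each of its stagnation points, continues to exactly one solution, and this solution is regular. Translations remain translations, since~\eqref{eq:Ssums} gives $\omega\bar p=0$ for the enlarged system and its moment is nonzero.

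The unoccupied stagnation points persist as saddles. Any other stagnation point has the form $x+v$ with $v$ small. Subtracting the equation for $x$ gives
$$
\phi(x+v)-\phi(x)+\delta/v=\omega\bar v .
$$
The limit $\beta$ of $\phi'(x)$ satisfies $|\beta|>|\omega_0|$, so $|v|$ is of order $\sqrt\delta$. Put $v=\sqrt\delta\,u$. The limiting equation is $\beta u+1/u=\omega_0\bar u$. Since $\omega_0\le0$, it is equivalent to
$$
\beta u^2=-(1+|\omega_0||u|^2).
$$
This has exactly two solutions. At each, $|\beta-u^{-2}|>|\beta|>|\omega_0|$, so both persist and are saddles. The number of stagnation points has increased by one.

\medskip\noindent\emph{Step 3: $x\to\infty$.}
Normalize by $z_1=0$ and $V=1$, and put $\omega=\delta\Omega$ and $x=w/\delta$. Replace the first equation of~\eqref{eq:S} by the weighted sum of the equations of the old vortices, divided by $\delta$. The system becomes
$$
\sum_{j\le m,\ j\ne i}\frac{\Gamma_j}{z_i-z_j}+\frac{\delta^2}{\delta z_i-w}=\delta\Omega\bar z_i+1\qquad(2\le i\le m),
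$$
$$
\Omega\bar p=1-\phi(w/\delta),\qquad \Omega\bar w=\phi(w/\delta)-1 .
$$
Here $\phi(w/\delta)=\delta\sum_i\Gamma_i/(w-\delta z_i)$, so for $w\ne0$ the system is smooth at $\delta=0$. There it says that $z$ is an old translation, $\Omega=1/L$ and $w=-L$, where $L<0$ belongs to the old circulations.

The Jacobian in $(z_2,\dots,z_m;\Omega;w)$ is block triangular. Its first block is invertible because the old translation is regular, and the other two are invertible because $p\neq0$ and $\Omega\ne0$. Moreover, along any sequence with $x\to\infty$ we have $\phi(x)\to0$, so $(\Omega,w)\to(1/L,-L)$. Thus each old translation yields exactly one solution of this type. It is regular and has $\omega<0$.

This solution has $m$ saddles close to those of the old translation. Any other stagnation point $\zeta$ would tend to infinity with $1/\delta$. Subtracting the equation for $x$ and multiplying by $\zeta-x$ gives
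$$
\delta+|\omega||\zeta-x|^2=(\zeta-x)^2\sum_{i\le m}\frac{\Gamma_i}{(\zeta-z_i)(x-z_i)} .
$$
The sum is $o(\delta)$, whereas $|\omega|$ is of order $\delta$. So there is no such point.

\medskip
Let $a_m$ and $b_m$ count the solutions of types (i) and (ii). Steps 1--3 give
$$
a_{m+1}=m\,a_m=m!,\qquad b_{m+1}=(m-1)b_m+a_m=(m-1)(m-1)!,
$$
and the numbers of stagnation points are as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take the circulations of Lemma~\ref{lem:induction} with $m=n$, and replace $\Gamma_1$ by $\Gamma_1+\delta$. For small $\delta>0$ we have $\Gamma=\delta$, $L<0$ and $k=k^*=n-1$.

The argument of Step~1, with no added vortex, shows that the solutions are exactly the continuations of those in the lemma, so all are regular. The $(n-2)(n-2)!$ relative equilibria keep $\omega<0$ and lie in $\M_+$. For the continuation of a translation, \eqref{eq:Ssums} gives
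$$
\omega=-\delta V/\bar p=-\delta\left(|V|^2/L+o(1)\right)>0 .
$$
These $(n-1)!$ solutions lie in $\M_-$.

The two counts equal $P_+(1)$ and $P_-(1)$, so $Q=0$ in~\eqref{eq:morse}. No set is neutral, so by Lemma~\ref{lem:compact} and the implicit function theorem the same holds for all nearby circulations.
\end{proof}

\begin{remark}\label{rem:collinear}
For $m=3$, the only collinear solution in Lemma~\ref{lem:induction} is the one from Step~3, and its stagnation points lie off the line. It follows by induction that, for $n\ge4$, the open set in Theorem~\ref{thm:sharp} can be chosen so that no relative equilibrium is collinear. Theorem~\ref{thm:exist} therefore cannot be obtained from collinear configurations alone.
\end{remark}

\section{Conclusion}

We have shown that $n\ge3$ point vortices of arbitrary signs admit a rigidly rotating configuration whenever no $L_S$ vanishes. The Morse inequalities for these solutions are explicit, and they are attained when $n-1$ circulations exceed a positive total. Among nonresonant circulations with $\Gamma\ne0$ and only nondegenerate solutions, the least possible number of relative equilibria lies between $(n-2)!$ and $(2n-3)(n-2)!$.

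Several questions are not settled here. We do not know the exact value of this minimum for general $n$. Our argument does not cover resonant circulations, where solutions can disappear into collisions. These include equal and opposite unit circulations as soon as there are three vortices of one sign and one of the other. Finally, all our bounds are lower bounds. Whether every choice of positive circulations has only finitely many relative equilibria remains open.

\end{document}
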